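# Constraining a possible evolution of the mass density power-law index in strong gravitational lensing without cosmological data

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the redshift evolution of $\gamma(z)$, the mass density power-law index of strong gravitational lensing (SGL) systems, can be obtained from a lens catalogue alone. No flat universe, distance duality relation or distance indicator is required. For the standard lensing-dynamics relation, we leave the distance ratio as a free smooth function and construct confidence regions with guaranteed coverage. We derive their large-sample precision and compare it with the Cramér–Rao bound for a perfectly known cosmology. For isothermal lenses with accurate Einstein radii, the two coincide when the spectroscopic apertures match the Einstein radii on average. We then remove the dynamical model as well. The Einstein radii of two power-law lenses at six common source redshifts determine both indices uniquely, for any expansion history, curvature and mass sheets in the lens planes. Five source redshifts are not always enough. Without sheets, four are enough and three are not. All results are analytic, and no catalogue is fitted.

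## I. Introduction

Strong gravitational lensing measures the mass of a galaxy inside its Einstein radius. Together with the stellar velocity dispersion, it constrains the index $\gamma$ of the density profile $\rho\propto r^{-\gamma}$. The dependence of $\gamma$ on redshift records how massive galaxies were assembled (Ruff et al. 2011; Sonnenfeld et al. 2013).

The Einstein radius also depends on a ratio of angular diameter distances. Most analyses compute this ratio in a cosmological model (Cao et al. 2015; Chen et al. 2019; Guo et al. 2026; Jiang et al. 2026). Holanda, Pereira & Jain (2017, hereafter HPJ) took it from type Ia supernovae (SNe Ia) and gamma ray bursts (GRBs), assuming flatness and the cosmic distance duality relation (CDDR). Later model-independent studies include Hu (2023), the reconstruction of distances by Geng et al. (2025), and fits with free curvature (Kumar et al. 2021; Zheng et al. 2026).

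However, an index calibrated on external distances inherits their errors. It also cannot serve as independent input when the same lenses are used to test curvature or the CDDR.

The aim of this work is to remove the external distances and to find what this costs. We obtain three results:

1. Confidence regions for $\gamma(z)$, from the lens data and lens model of HPJ, without their two cosmological assumptions or their two auxiliary data sets.
2. The precision of these regions, with a bound on how much better any distance calibration could do.
3. A uniqueness theorem, with the sharp number of source redshifts, that also dispenses with stellar dynamical modelling and allows mass sheets.

Section II presents the methodology and Section III the required data. Section IV derives the results and compares them with earlier work. Section V concludes.

## II. Methodology

### A. Einstein radius

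Let $D=D_{A_{ls}}/D_{A_s}$. For a spherical, isotropic power-law lens whose light follows its mass (Cao et al. 2015),

$$
\theta_E=4\pi D\,\frac{\sigma_{ap}^2}{c^2}\left(\frac{\theta_E}{\theta_{ap}}\right)^{2-\gamma}f(\gamma),\tag{1}
$$

where $\sigma_{ap}$ is the velocity dispersion inside the aperture $\theta_{ap}$ and

$$
f(\gamma)=\frac{(5-2\gamma)(\gamma-1)}{\sqrt\pi\,(3-\gamma)}\,\frac{\Gamma(\gamma-1)}{\Gamma(\gamma-\frac32)}\left[\frac{\Gamma(\frac{\gamma-1}2)}{\Gamma(\frac\gamma2)}\right]^2 .
$$

With $\psi$ the digamma function, the derivative $\lambda=d\ln f/d\gamma$ is

$$
\lambda=-\frac{2}{5-2\gamma}+\frac1{\gamma-1}+\frac1{3-\gamma}+\psi(\gamma-1)-\psi(\gamma-\tfrac32)+\psi(\tfrac{\gamma-1}2)-\psi(\tfrac\gamma2).
$$

Using $\psi'(1)=\pi^2/6$ and $\psi'(\frac12)=\pi^2/2$, we find

$$
f(2)=1,\qquad\lambda(2)=0,\qquad \lambda'(2)=-4-\pi^2/6 .\tag{2}
$$

### B. The distance ratio as a free function

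Write $\mathbf z=(z_l,z_s)$ and $p=\gamma-1$, and define

$$
X=\ln\frac{\theta_E}{\theta_{ap}},\qquad Y=\ln\left[\frac{4\pi\sigma_{ap}^2}{c^2\theta_{ap}}\Big(1-\frac{z_l}{z_s}\Big)\right].
$$

Equation (1) is then exactly

$$
Y=p(z_l)\,X+g(\mathbf z),\qquad g=-\ln\frac{f\,D}{1-z_l/z_s}.\tag{3}
$$

All the cosmology is in $g$, which we leave free. The same function absorbs any change in the normalization $f$ that depends only on redshift, such as an evolving orbital anisotropy.

The function $g$ is smooth in any regular Friedmann model. With $\chi$ the comoving distance and $S_k$ the usual curvature function,

$$
\frac{D}{1-z_l/z_s}=\frac{\Phi(z_l,z_s)}{\Phi(0,z_s)},\qquad
\Phi(z,z')=\frac{S_k(\chi'-\chi)}{\chi'-\chi}\int_0^1\frac{c\,dt}{H\big(z+t(z'-z)\big)} .
$$

Thus $g$ is $C^2$ whenever $H(z)>0$ and $\gamma(z)$ are $C^2$, and the sources lie before any antipode. No flux appears, so the CDDR is never used.

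### C. Parametrizing the evolution

We set $p(z_l)=\mathbf u^T\eta$, with $\eta=(\gamma_0-1,\gamma_1)$ and $\mathbf u=(1,\varphi(z_l))$. The three cases of HPJ are:

- P1: $\varphi=z_l$
- P2: $\varphi=z_l/(1+z_l)$
- P3: $\varphi=\ln(1+z_l)$

The derivations hold for any finite basis $\mathbf u$, with the number of degrees of freedom changed accordingly.

### D. Einstein radii without a dynamical model

Result 3 replaces Eq. (1) by two hypotheses on a pair of lenses at $z_a<z_b$.

- **(H1)** Each deflector has surface density $\theta^{1-\gamma}$ times a function of position angle, with $1<\gamma<3$. Its $\theta_E$ is the effective radius of the tangential critical curve.
- **(H2)** Apart from the deflectors, beams are shear-free and have no focal points. Distances therefore obey the focusing equation $d^2D_A/d\nu^2=-\mathcal R D_A$, with $\nu$ an affine parameter (Schneider, Ehlers & Falco 1992). For $z>z_b$, the two lines of sight share the same unknown $\mathcal R(\nu)$ and increasing $z(\nu)$. For $z\le z_b$ they may differ arbitrarily.

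These hypotheses cover Friedmann and Dyer–Roeder distances of any curvature. They also allow uniform mass sheets in the lens planes, which are delta functions in $\mathcal R$. A sheet of strength $\kappa$ replaces $D$ by $D/(1-\kappa D)$. Here $\gamma$ is always the index of the power-law component.

The lens equation is $\boldsymbol\beta=\boldsymbol\theta-D\,\hat{\boldsymbol\alpha}(\boldsymbol\theta)$, with $\hat{\boldsymbol\alpha}$ homogeneous of degree $1-p$. Rescaling all angles by $D^{1/p}$ removes $D$, so

$$
\theta_E^{\,p}=C\,D(z_l,z_s),\tag{4}
$$

where $C$ does not depend on the source. The distances $D_{A_{ls}}$ and $D_{A_s}$ solve the same focusing equation, and their Wronskian is a positive constant. Hence $dD/d\nu>0$, and $\theta_E$ increases strictly with $z_s$.

## III. Data

Only the usual entries of an SGL catalogue are needed.

- **For Results 1 and 2:** the values of $z_l$, $z_s$, $\theta_{ap}$, $\theta_E$ and $\sigma_{ap}$ for $N$ lenses. The measurements $x_i$ and $y_i$ of $X_i$ and $Y_i$ have independent Gaussian errors with known standard deviations $\tau_i\ge0$ and $s_i>0$. Here $\tau_i$ is the fractional error of $\theta_E$, and $s_i$ is twice that of $\sigma_{ap}$. Gaussian intrinsic scatter independent of $X$ may be included in $s_i$. Selection may depend on $\mathbf z$ and $X$, but not on these errors.
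- **For Result 3:** the Einstein radii of two deflectors at common source redshifts behind both. Section IV D obtains the equivalent information from populations of ordinary single-source lenses.

## IV. Analyses and Results

### A. Confidence regions

Choose a $K$-dimensional space $\mathcal G$ of functions of $\mathbf z$, such as low-order polynomials. Choose also a tolerance $\omega$ such that $g$ lies within $\omega$ of some member of $\mathcal G$ at the observed redshifts. This tolerance is the only cosmological input, and it is not needed in the large-sample limit.

For a trial $\eta$, put $p_i=\mathbf u_i^T\eta$ and

$$
r_i=y_i-p_ix_i,\qquad v_i=s_i^2+p_i^2\tau_i^2,\qquad t_i=\frac{s_i^2x_i+p_i\tau_i^2y_i}{v_i}.
$$

Give $\mathbb R^N$ the inner product $\langle a,b\rangle=\sum_i a_ib_i/v_i$. Let $M$ be the orthogonal projector onto the complement of $\mathcal G$. Let $W$ be the matrix with rows $t_i\mathbf u_i^T$, and $P$ the orthogonal projector onto the columns of $MW$. Our statistic is

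$$
Q(\eta)=\|Pr\|^2 .\tag{5}
$$

It is the drop in $\chi^2$ when the two columns of $W$ are added to a weighted linear fit of $r$ by $\mathcal G$.

**Result 1.** *Let $\Lambda(\eta)=\omega^2\sum_i1/v_i$. Let $\chi^2_\alpha(\Lambda)$ be the $1-\alpha$ quantile of the $\chi^2$ law with two degrees of freedom and noncentrality $\Lambda$. For every $N$, the region*

$$
\{\eta:\ Q(\eta)\le\chi^2_\alpha(\Lambda(\eta))\}
$$

*contains the true value $\eta_*$ with probability at least $1-\alpha$.*

*Proof.* Fix the true lens properties. For any trial $\eta$,

$$
\mathrm{Cov}(r_i,t_i)=\frac{p_i\tau_i^2s_i^2-p_is_i^2\tau_i^2}{v_i}=0 .
$$

The Gaussian vectors $r$ and $t$ are therefore independent. Given $t$, the projector $P$ is fixed and has rank at most two. Since $\mathrm{Var}\,r_i=v_i$,

$$
Q\,|\,t\ \sim\ \chi^2_{\operatorname{rank}P}\ \text{ with noncentrality }\ \|P\,\mathbb Er\|^2 .\tag{6}
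$$

At $\eta_*$, Eq. (3) gives $\mathbb Er=g$. Because $P$ annihilates $\mathcal G$, we have $\|Pg\|^2\le\Lambda$. The $\chi^2$ law increases stochastically with both its degrees of freedom and its noncentrality. This proves the bound given $t$, and averaging over $t$ completes the proof. ∎

### B. Precision

We now take the lenses to be independent draws from a population with these properties:

- The redshifts lie in a compact convex set, on which $g$ is $C^2$ and the true $p_*$ is positive.
- The quantities $s$, $\tau$, $\mathbf u$ and $\mu=\mathbb E(X|\mathbf z)$ are continuous functions of $\mathbf z$.
- The variable $X$ is bounded, $w^2=\mathrm{Var}(X|\mathbf z)$ is bounded away from zero, and $\mathbb E(\mathbf u\mathbf u^T)$ is invertible.

Let $\mathcal G$ consist of the functions that are affine in each cell of a square grid of side $N^{-1/3}$. Then $K=O(N^{2/3})$, and Taylor's theorem allows $\omega=O(N^{-2/3})$. Hence $\Lambda=O(N^{-1/3})$, and ordinary $\chi^2$ thresholds become valid for every $C^2$ function $g$.

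At the true parameters, define

$$
A=\mathbb E\Big[\mathbf u\mathbf u^T\frac{w^2}{v}\Big],\qquad
B=\mathbb E\Big[\mathbf u\mathbf u^T\frac{w^2+s^2\tau^2/v}{v}\Big],\qquad J=AB^{-1}A,
$$

$$
\epsilon_1=\sup_{\mathbf z}\frac{\tau^2}{w^2},\qquad \epsilon_2=\sup_{\mathbf z}\frac{(\mu-\lambda)^2}{w^2}.
$$

The Cramér–Rao bounds below treat the true $X_i$ as unknown constants.

**Result 2.** *As $N\to\infty$:*

*(a) Every fixed false $\eta$ with $p>0$ is excluded with probability tending to one. At $\eta=\eta_*+\mathbf h/\sqrt N$, the statistic $Q$ tends in law to $\chi^2_2$ with noncentrality $\mathbf h^TJ\mathbf h$. The method thus has the precision of a Gaussian measurement with covariance $(NJ)^{-1}$.*

*(b) Its error bars are at most $\sqrt{1+\epsilon_1}$ times the Cramér–Rao bound for free $g$, provided $\mu$ and $\mathbf u$ are $C^2$.*

*(c) Its error bars are at most*

$$
\sqrt{(1+\epsilon_1)(1+\epsilon_2)}\tag{7}
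$$

*times the Cramér–Rao bound for Eq. (1) with $D$ known exactly.*

*Proof of (a).* Suppose $V_i=m(\mathbf z_i)+e_i$, with $m$ continuous. Suppose also that, given the redshifts, the $e_i$ are independent with zero mean and bounded variance. Then $MV-e=Mm-(1-M)e$. Uniform continuity gives $\|Mm\|^2=o(N)$. Since $1-M$ has rank at most $K$ and depends only on the redshifts, $\mathbb E\|(1-M)e\|^2=O(K)$. Therefore

$$
N^{-1}\|MV-e\|^2\to0\quad\text{in probability}.\tag{8}
$$

The same holds if $m$ depends on $N$ and converges uniformly.

Take any convergent sequence of trial values $\eta_N$ whose limit has $p>0$. Equation (3) gives

$$
t=kX+\frac{p\tau^2g}{v}+\xi,\qquad k=\frac{s^2+pp_*\tau^2}{v}>0,
$$

where $\xi$ is centred noise of variance $s^2\tau^2/v$. It also gives $\mathbb Er=g+U(\eta_*-\eta_N)$, where $U$ has rows $X_i\mathbf u_i^T$.

Apply Eq. (8) to the columns of $W$ and $U$. Their centred parts are $[k(X-\mu)+\xi]\mathbf u$ and $(X-\mu)\mathbf u$. The Cauchy–Schwarz inequality and the law of large numbers yield

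$$
\frac{\langle MW,U\rangle}{N}\to A_k=\mathbb E\Big[\mathbf u\mathbf u^T\frac{kw^2}{v}\Big],\qquad
\frac{\langle MW,MW\rangle}{N}\to B_k=\mathbb E\Big[\mathbf u\mathbf u^T\frac{k^2w^2+s^2\tau^2/v}{v}\Big].
$$

Both limits are positive definite. Moreover $\|Pg\|\to0$, while

$$
\|PU(\eta_*-\eta_N)\|^2=N(\eta_*-\eta_N)^T\big[A_kB_k^{-1}A_k+o_P(1)\big](\eta_*-\eta_N).
$$

For a fixed false $\eta$ this diverges. For $\eta_N=\eta_*+\mathbf h/\sqrt N$ we have $k\to1$, and it tends to $\mathbf h^TJ\mathbf h$. Equation (6) then gives (a).

*Proof of (b) and (c).* Consider a model in which a change $dp$ is accompanied by $dg=-a(\mathbf z)\,dp$. For one lens, the mean of $(x,y)$ has derivative $(0,X-a)$ with respect to $p$, and $(1,p)$ with respect to $X$. Eliminating $X$ from the Fisher matrix leaves

$$
\frac{(X-a)^2}{s^2}\left[1-\frac{p^2\tau^2}{s^2+p^2\tau^2}\right]=\frac{(X-a)^2}{v}.
$$

The information on $\eta$ per lens is therefore

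$$
I_a=\mathbb E\Big[\mathbf u\mathbf u^T\,\frac{w^2+(\mu-a)^2}{v}\Big].
$$

If $g$ is free, the submodel $a=\mu$ is allowed, so the information is at most $I_\mu=A$. If $D$ is known, Eq. (3) gives $a=\lambda$, and $I_\lambda\preceq(1+\epsilon_2)A$. Finally, $s^2\le v$ implies $B\preceq(1+\epsilon_1)A$, so $J\succeq A/(1+\epsilon_1)$. Both claims follow by inversion. ∎

Since $\lambda(2)=0$, isothermal lenses have $\epsilon_2=0$ when the geometric mean of $\theta_E/\theta_{ap}$ is one at each $\mathbf z$. If the Einstein radii are also accurate, **perfect knowledge of the distances adds no information on $(\gamma_0,\gamma_1)$**. For other apertures, or for a dynamical model with another $\lambda$, Eq. (7) bounds the gain.

As an illustration, assume $\gamma=2$, $\mu=0$, $s=0.15$, $\tau=0.05$, $w=0.35$, and a standard deviation of $0.2$ in $z_l$. For P1, the error on $\gamma_1$ is $2.28/\sqrt N$, against $2.26/\sqrt N$ with known distances.

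External distances can also do harm. Take a narrow redshift bin with true index 2, constant $s$ and $\mu=\tau=0$. Fit Eq. (3) by least squares, adopting a $D$ that is too large by a factor $e^\delta$. The mean squared residual is

$$
s^2+w^2(\gamma-2)^2+[\delta+\ln f(\gamma)]^2 .
$$

By Eq. (2), it is stationary at $\gamma=2$, with second derivative $2[w^2-(4+\pi^2/6)\delta]$. For $w=0.35$, an offset above about 2.2% turns the true index into a local *maximum* of $\chi^2$. Our statistic is unaffected by constant offsets.

### C. Removing the dynamical model

Results 1 and 2 rely on the scaling in Eq. (3). They are biased if the normalization $f$ is correlated with $X$ at fixed redshifts. The next result does not use that equation.

**Result 3.** *Assume (H1) and (H2).*

*(a) The Einstein radii of the two lenses at six distinct common source redshifts determine $\gamma(z_a)$ and $\gamma(z_b)$ uniquely.*

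*(b) If the two lines of sight are identical throughout and carry no sheets, four source redshifts suffice.*

*(c) Neither number can be lowered.*

We use a classical fact. A nonzero function $\sum_jP_j(\ell)e^{a_j\ell}$, with distinct real $a_j$ and polynomials $P_j$, has at most $\sum_j(\deg P_j+1)-1$ real zeros. This follows by induction, on dividing by one exponential, differentiating and applying Rolle's theorem.

*Proof of (a).* Put $p=\gamma(z_a)-1$, $q=\gamma(z_b)-1$ and $T=\theta_a^p$. Behind $z_b$, the pair $(D_{A_{ls}},D_{A_s})$ of each lens is a basis of solutions of the same equation. The two bases differ by a constant invertible matrix, so Eq. (4) gives

$$
\theta_b^{\,q}=\frac{m_1T+m_2}{m_3T+m_4},\qquad \Delta=m_1m_4-m_2m_3\neq0 .\tag{9}
$$

Here $m_2\ne0$. Otherwise $D_{A_{bs}}$ would be proportional to $D_{A_{as}}$, although only the first vanishes at $z_b$.

Write $\ell=\ln\theta_a$ and $\ln\theta_b=F(\ell)$. By Section II D, the observed values of $\ell$ are distinct. On the interval they span, $F$ is smooth and $F'>0$. Differentiating Eq. (9),

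$$
h(\ell)\equiv\frac1{F'(\ell)}=c_+e^{p\ell}+c_0+c_-e^{-p\ell},\tag{10}
$$

where

$$
(c_+,c_0,c_-)=\frac{q}{p\Delta}\,(m_1m_3,\ m_1m_4+m_2m_3,\ m_2m_4).
$$

These coefficients satisfy

$$
q^2=p^2\,(c_0^2-4c_+c_-).\tag{11}
$$

The coefficients $c_\pm$ cannot both vanish. Since $m_2\ne0$ and $\Delta\neq0$, that would force $m_4=m_1=0$, and $\theta_b$ would decrease with $\theta_a$.

Suppose a second model $\tilde F$, with its own exponents, distances and sheets, fits the same data. Then $F-\tilde F$ has six zeros, so $h-\tilde h$ has at least five by Rolle's theorem. But $h-\tilde h$ contains only the exponents $0,\pm p,\pm\tilde p$, so it must vanish identically. As $h$ is not constant, $\tilde p=p$ and the coefficients agree. Equation (11) then gives $\tilde q=q$.

*Proof of (b).* The two lenses now share $D_{A_s}$, so $m_3=0$ and $c_+=0$. Only the exponents $0,-p,-\tilde p$ remain. Four data points give three zeros of $h-\tilde h$, which again forces $h=\tilde h$.

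*Proof of (c).* We first show that any data obeying

$$
\theta_b^{\,q}\propto\frac{T-T_0}{1-\kappa(T-T_0)},\qquad 0<T_0<T_1<\dots<T_n,\qquad 0\le\kappa<\frac1{T_n-T_0},\tag{12}
$$

are realized in a flat Friedmann model. Choose $T_\infty>T_n$. Choose a smooth $\chi(z)$, with $\chi(0)=0$ and $\chi'>0$, whose reciprocal equals $T_\infty$ at $z_a$, $T_\infty-T_0$ at $z_b$, and $T_\infty-T_j$ at the $j$th source. Then $D=1-\chi_l/\chi_s$ is proportional to $T$ for lens $a$ and to $T-T_0$ for lens $b$. A sheet at $z_b$ supplies the denominator.

For five sources, take $\theta_b^q=(T-T_0)/(1-T_0T)$, with $0<T_0<T<1/T_0$. This has the form (12) and is equivalent to

$$
\tanh(qF/2)=L\tanh(p\ell/2),\qquad L=\frac{1+T_0}{1-T_0}.
$$

Place the sources at $\ell=0,\pm\ell_1,\pm\ell_2$, with $0<\ell_1<\ell_2$. Since $F$ is odd, the data impose only two conditions on $(p,q,L)$:

$$
\ln\tanh(qF_j/2)-\ln L=\ln\tanh(p\ell_j/2),\qquad j=1,2 .
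$$

Their Jacobian with respect to $(\ln q,\ln L)$ has rows $(qF_j/\sinh qF_j,\,-1)$. It is invertible because $x/\sinh x$ decreases strictly for $x>0$. By the implicit function theorem, every nearby $p$ fits the same data with some $(q,L)$. The inequalities in (12) persist, so all these fits are realized.

For three sources without sheets, Eq. (12) with $\kappa=0$ requires the three points $(\theta_a^p,\theta_b^q)$ to be collinear. Let $d_1,d_2>0$ be the successive differences of $\ln\theta_b$. Collinearity equates $(e^{qd_2}-1)/(1-e^{-qd_1})$ with the corresponding expression for lens $a$. Its logarithmic derivative with respect to $q$ is

$$
\frac{d_2}{1-e^{-qd_2}}-\frac{d_1}{e^{qd_1}-1}>\frac1q-\frac1q=0 .
$$

So every nearby $p$ again has a matching $q$, realized in a flat model. ∎

Two consequences are useful.

*Stability.* Suppose a first-order variation of the parameters leaves $F$ unchanged at the six points. Then $\delta h=-h^2\delta F'$ has five zeros, where

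$$
\delta h=\delta c_0+(\delta c_++c_+\ell\,\delta p)\,e^{p\ell}+(\delta c_--c_-\ell\,\delta p)\,e^{-p\ell}.
$$

The bound on zeros gives $\delta h\equiv0$. Hence $\delta p=0$, the $\delta c$ vanish, and $\delta q=0$ by Eq. (11). Neither index has a first-order degeneracy.

*The whole curve $\gamma(z)$.* Equation (9) says that the cross-ratio of $\theta_E^{\gamma-1}$ at four source redshifts is the same for any lenses obeying (H2). Once one index is known, so is this cross-ratio. For a further lens it equals

$$
\frac{\sinh a_1\,\sinh a_3}{\sinh a_2\,\sinh(a_1+a_2+a_3)},
$$

where $2a_1,2a_2,2a_3$ are the successive differences of $p\ln\theta_E$. The derivative of its logarithm with respect to $\ln p$ is $\phi(a_1)+\phi(a_3)-\phi(a_2)-\phi(a_1+a_2+a_3)$, with $\phi(x)=x\coth x$. This is negative, because $\phi$ is convex and strictly increasing for $x\ge0$:

$$
\phi(a_1)+\phi(a_3)\le\phi(0)+\phi(a_1+a_3)<\phi(a_2)+\phi(a_1+a_2+a_3).
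$$

Four source redshifts thus fix $\gamma$ at each further lens redshift, with no parametrization.

### D. Populations of single-source lenses

Result 3 does not require one galaxy with six sources. Suppose the galaxies at a given $z_l$ share $\gamma$ and $D(z_l,z_s)$. Let $\ln C$ and the measured dispersion $\sigma$ have any joint density $n(\ln C,\sigma)$, independent of $z_s$. Let the selection probability factorize as $S_1(\ln C,\sigma)\,S_2(\theta_E,z_s)$, with both factors unknown.

At fixed $(\theta_E,z_s)$, Eq. (4) fixes $\ln C$ and the factor $S_2$ cancels. The density of $\sigma$ is then proportional to $nS_1$, so

$$
\mathbb E(\sigma\,|\,\theta_E,z_s)=G(p\ln\theta_E-\ln D)
$$

for some unknown function $G$. Assume that $G$ increases strictly, and let $\theta_*(z_s)$ be the Einstein radius at which this mean takes a chosen value. Then $\theta_*^p\propto D$, and Result 3 applies to $\theta_*$. The dispersion serves only as a label, so no Jeans equation or orbital anisotropy enters.

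If $S_2$ is known and positive, the index may also scatter between galaxies. Weighting by $1/S_2$ makes the galaxy properties independent of $z_s$. With $\zeta=1/(\gamma-1)$,

$$
\ln\theta_E=\zeta\ln C+\zeta\ln D .
$$

Assume that $\zeta$ is bounded and that $\ln C$ has finite moments. The geometric mean of $\theta_E$ obeys Eq. (4) with $p=1/\mathbb E\zeta$. Result 3 therefore gives $\mathbb E\zeta$, and then $\ln D$ up to a constant.

The $j$th moment of $\ln\theta_E$ is a polynomial in $\ln D$ with leading coefficient $\mathbb E\zeta^j$. An interval of source redshifts thus gives every moment of $\zeta$. Since $\zeta$ is bounded, these moments determine the entire distribution of $\gamma$ among the galaxies selected by $S_1$.

### E. Comparing results

- HPJ found $\gamma_0=2.04^{+0.08}_{-0.06}$ and $\gamma_1=-0.085^{+0.21}_{-0.18}$ for P1. They discarded 26 of 118 lenses that had no matching SN Ia or GRB. Result 1 can use every lens and needs neither flatness nor the CDDR.
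- At fixed surface density, Chen et al. (2019) and Guo et al. (2026) found $\partial\gamma/\partial z=-0.218^{+0.089}_{-0.087}$ and $-0.35^{+0.08}_{-0.09}$ in flat $\Lambda$CDM. Kumar et al. (2021), Geng et al. (2025) and Zheng et al. (2026) use external distance data instead. Within the lens model (1), Result 2(c) bounds the gain from any such calibration, however accurate.
- Slopes have been read from trends across a lens ensemble, in an adopted cosmology, by Rusin, Kochanek & Keeton (2003) and Koopmans et al. (2009). Our statistical tools are partially linear regression (Robinson 1988) and the conditioning argument of Kleibergen (2002) and Moreira (2003). Their use to eliminate $D$, and the bound (7), are what we add.
- Relations among lensing distance ratios that hold for any expansion history were studied by Bernstein (2006) and Schneider (2016). Bradač, Lombardi & Schneider (2004) used source redshifts against the mass-sheet degeneracy in a known cosmology. Sharma et al. (2026) use pseudo multi-source-plane lenses to constrain dark energy, an idea close to that of Section IV D. To our knowledge, the uniqueness of $\gamma$ with distances and sheets both unknown is new, as are the counts six and four.
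- Multi-plane mass-sheet degeneracies (Schneider 2014; Teodori 2026; Johnson et al. 2026) do not conflict with Result 3. We do not determine the sheets, and (H2) excludes matter behind $z_b$ that differs between the lines of sight.
- Modelling of resolved arcs also gives slopes without distances (Etherington et al. 2023). It uses different data and normally assumes that there is no mass sheet.

## V. Conclusion

The evolution of the power-law index can be constrained without flatness, the CDDR or any distance indicator. In the standard lens model, the statistic (5) gives valid confidence regions. Their large-sample size is within the factor (7) of the limit for perfectly known distances. That factor is one for isothermal lenses with matched apertures and accurate Einstein radii. Without any dynamical model, six common source redshifts determine the indices of two lenses, even with unknown mass sheets.

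We have not fitted a catalogue, so we give no new value of $\gamma_1$ and do not decide whether $\gamma$ evolves. All the results assume a power-law profile. Result 3 also neglects external shear and differences between lines of sight behind the lenses. It establishes uniqueness and local stability, but it rests on high-order differences of Einstein radii, and we expect it to need much larger samples than Result 1.

Result 1 can be applied to existing catalogues. A comparison with distance-calibrated fits of the same lenses would test the lens model and the adopted distances jointly.

## References

- Bernstein, G. 2006, ApJ, 637, 598
- Bradač, M., Lombardi, M. & Schneider, P. 2004, A&A, 424, 13
- Cao, S. et al. 2015, ApJ, 806, 185
- Chen, Y., Li, R., Shu, Y. & Cao, X. 2019, MNRAS, 488, 3745
- Etherington, A. et al. 2023, arXiv:2207.04070
- Geng, S. et al. 2025, A&A, 694, A196
- Guo, Z. et al. 2026, arXiv:2602.13578
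- Holanda, R. F. L., Pereira, S. H. & Jain, D. 2017, arXiv:1705.06622
- Hu, J. 2023, ApJ, 948, 47
- Jiang, X. et al. 2026, arXiv:2611.20141
- Johnson, D. P. et al. 2026, arXiv:2611.09856
- Kleibergen, F. 2002, Econometrica, 70, 1781
- Koopmans, L. V. E. et al. 2009, ApJ, 703, L51
- Kumar, D. et al. 2021, arXiv:2002.06354
- Moreira, M. J. 2003, Econometrica, 71, 1027
- Robinson, P. M. 1988, Econometrica, 56, 931
- Ruff, A. J. et al. 2011, ApJ, 727, 96
- Rusin, D., Kochanek, C. S. & Keeton, C. R. 2003, ApJ, 595, 29
- Schneider, P. 2014, A&A, 568, L2
- Schneider, P. 2016, arXiv:1603.04226
- Schneider, P., Ehlers, J. & Falco, E. E. 1992, *Gravitational Lenses* (Springer)
- Sharma, P. et al. 2026, arXiv:2607.01005
- Sonnenfeld, A. et al. 2013, ApJ, 777, 98
- Teodori, L. 2026, arXiv:2602.02802
- Zheng, F. et al. 2026, arXiv:2609.29377
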